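\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\S{{\bf S}}
\def\s{{\bf s}}
\def\U{{\bf U}}
\def\E{{\cal E}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Giant spin-memory magnetoresistance in hopping conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spin-memory mechanism of negative isotropic magnetoresistance changes the exponent of the hopping conductivity when an electron passes many localized spins in one hop. The kinetic equation is treated to all orders in the spin-dependent amplitude, and no spin correlations are dropped. With $N$ spins per hop, a field far too weak to polarize them raises the conductivity by a factor of at least $e^{N\Delta-o(N)}$. We prove that $\Delta$ is positive at finite coupling and calculate it at weak coupling. In the variable range hopping regime the effect lowers the Mott temperature.
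\end{abstract}

\maketitle

Charge moves through a disordered insulator by phonon-assisted hops, and this motion is usually described by the Miller-Abrahams resistor network \cite{MA,SE}. Since the resistances are exponentially large, the strongest magnetoresistance (MR) comes from mechanisms that act on the exponent of the conductivity.

Such mechanisms are known in both the orbital and the spin channel. The orbital one relies on the interference of tunneling paths, which makes the localization length depend on the field \cite{NSS,IS}. In films it is anisotropic. The spin mechanisms rely on polarization, which blocks hops onto singly occupied sites \cite{KK} or restores the interference suppressed by free spins \cite{SK,IS}. They require a Zeeman energy comparable to the temperature $T$.

Agam, Aleiner, and Spivak \cite{AAS} found a spin mechanism that works at much lower fields. If the hopping rate depends on a localized ``link spin,'' the current builds up spin correlations that impede it. Precession with random $g$-factors erases them, and the conductivity grows. The calculation of Ref.~\cite{AAS} assumes rare link spins and is of second order in the relative spin dependence $\gamma$ of the rate. It gives a small effect, of order $\gamma^2$ times the number of link spins per hop. The authors conjectured that with many spins per hop the exponent itself would change. Kinetic equations for spin correlations of any order were later derived for the related problem of organic MR, where they are solved by truncation \cite{Shumilin}. We are not aware of a result on the conjecture.

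In this work we prove it for hops that pass $N$ link spins in sequence, each with a spin-dependent amplitude $b\simeq-\gamma/2$. On a lattice of dimension $d\geq2$ we find
\be
\ln\frac{\sigma(H)}{\sigma(0)}\geq N\Delta-o(N),\qquad H\geq H_N, \label{main}
\ee
where the field $H_N$, given in Eq.~(\ref{HN}), is inversely proportional to the hopping time. The gain per spin obeys
\begin{subequations}\label{Delta}
\begin{align}
\Delta&\geq |b|^3\left(\frac{1-|b|}{1+|b|}\right)^2, \label{Da}\\
\Delta&=2b^2\left[\frac{K_1(1/2)}{K_0(1/2)}-1\right]+o(b^2), \label{Db}
\end{align}
\end{subequations}
with $K_n$ the modified Bessel functions. At weak coupling $\Delta\simeq1.58\,b^2\simeq0.40\,\gamma^2$, so the small correction of Ref.~\cite{AAS} becomes an exponent. We also obtain the exact exponent of $\sigma(H)$ above $H_N$, and the shift of the Mott temperature.

The origin of the effect is as follows. The rate of a long hop is an operator acting on the link spins, and its eigenvalues are spread exponentially widely. Their mean is dominated by rare fast states. These are of no use for transport, because a link can leave a slow state only by a slow hop. At $H=0$ the current is therefore limited by the typical eigenvalue. A field along $z$ destroys the coherence between states with different $z$ components, and the eigenvalues are replaced by diagonal matrix elements. Each of these is an average over many eigenvalues, and the typical one turns out to be exponentially larger. The importance of logarithmic averaging is familiar from orbital MR \cite{NSS}. The new difficulty is that every hop changes the link spins, so they cannot be treated as frozen disorder. We deal with it by bounding the full quantum problem from both sides by classical networks.

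As in Ref.~\cite{AAS}, the electrons are dilute, each link has its own spins, and Coulomb interaction and the direct effect of the field on the rates are neglected. Let $\S$ and $\s_k$ be the Pauli matrices of the electron and of the spins on a link $l$, oriented from site $i$ to site $j$. At each spin the direct and the exchange amplitudes add, so the hop has the amplitude
\be
A_l=t_N\cdots t_1,\qquad t_k=1+b\,\S\cdot\s_k . \label{A}
\ee
We write $A_{ji}=A_l$ and $A_{ij}=A_l^\dagger$. We allow any $0<|b|<1$ except $b=1/3$, where $t_k$ is not invertible. The joint density matrix $P_i$ of all the spins, with the electron on site $i$, obeys ($\hbar=1$)
\be
\dot P_i=-i[{\cal H}_i,P_i]+\sum_j\bigg(\frac{A_{ij}P_jA_{ij}^\dagger}{\tau_{j\to i}}-\frac{\{A_{ij}A_{ij}^\dagger,P_i\}}{2\tau_{i\to j}}\bigg). \label{kin}
\ee
Here ${\cal H}_i=\frac12\mu_BH(g_iS^z+\sum_kg_ks_k^z)$, with the sum over all link spins. The $g$-factors are independent, with probability densities not exceeding $1/\delta g$. Detailed balance defines $w_l=n_i/\tau_{i\to j}=n_j/\tau_{j\to i}$, where $n_i$ are the equilibrium occupations. For $N=1$ and small $b$, Eq.~(\ref{kin}) reproduces the electron equations of Ref.~\cite{AAS} with $\gamma=-2b$. Spin relaxation will be added at the end.

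The substitution $P_i\propto n_i(1+\Psi_i)$ introduces a matrix-valued potential $\Psi_i$. To first order in the concentration, an electron leaving an electrode is unpolarized and finds the link spins in equilibrium. Thus $\Psi=0$ on one electrode and, in units of the voltage, $\Psi=1$ on the other. Let $\la\dots\ra$ denote the normalized trace. For Hermitian $X_i$ and $Y_i$ define
\be
\begin{split}
\E(X,Y)&=\sum_lw_l\,{\rm Re}\la(\nabla_lX)^\dagger\nabla_lY\ra,\\
{\cal A}(X,Y)&=-i\sum_in_i\la X_i[{\cal H}_i,Y_i]\ra,
\end{split}
\ee
where $\nabla_lX=X_jA_l-A_lX_i$, and put $\E(X)=\E(X,X)$. The stationary Eq.~(\ref{kin}) says that
\be
\E(Z,\Psi)={\cal A}(Z,\Psi) \label{weak}
\ee
for every $Z$ vanishing on the electrodes. The solution exists and is unique, since $\E$ is positive definite on such $Z$ and ${\cal A}$ is antisymmetric.

Suppose that $X$ has the boundary values of $\Psi$ and that $[{\cal H}_i,X_i]=0$. Then $Z=\Psi-X$ gives $\E(\Psi)=\E(X,\Psi)$. If $X$ vanishes everywhere except on the second electrode, the right hand side is the current. Hence the conductance, in units of $e^2/T$, satisfies
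\be
G(H)=\E(\Psi)\leq\E(X), \label{Dir}
\ee
where the last step is the Schwarz inequality. At $H=0$ the commutation condition is empty, so $G(H)\geq G(0)$ at all fields. Equation (\ref{Dir}) and the current bound used below are operator versions of the Dirichlet and Thomson principles \cite{DS}.

We begin with a single link. Write $A^\dagger A=R+\S\cdot{\bf V}$, where $R$ and ${\bf V}$ act on the link spins, and let $\U={\bf V}\sqrt{(1+b)/(1-b)}$. A new spin $\s$ at the entrance replaces $A^\dagger A$ by $tA^\dagger At$. The Pauli algebra then gives
\be
R\to a_+R+c\,\s\cdot\U,\qquad \U\to a_-\U+c\,\s R, \label{rec}
\ee
with $a_+=1+3b^2$, $a_-=1-b^2$, $c=2b\sqrt{1-b^2}$, and the initial values $R=1$, $\U=0$. The $4\times4$ matrix of this recursion is symmetric. Therefore $R$ does not change when the order of the spins is reversed, and $AA^\dagger$ has the same $R$ as $A^\dagger A$. For the same reason a link cut into two parts has $R=R_1R_2+\U_1\cdot\U_2$, with the first part traversed backwards. ($R$ is the transfer matrix of the open Heisenberg chain \cite{Sklyanin}, but we do not need its Bethe ansatz solution.)

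The change $b\to-b$ only reverses $\U$, so in statements about $R$ we may take $b>0$. Put $q=\sqrt{(1-|b|)/(1+|b|)}$, ${\bf u}=R^{-1/2}\U R^{-1/2}$, and $\eta=\S\cdot{\bf u}$. Positivity of $A^\dagger A$ at $b$ and at $-b$ implies $-1/q\leq\eta\leq q$, and hence $\|u^\alpha\|\leq q$. With $\S$ replaced by the new spin in $\eta$, Eq.~(\ref{rec}) reads
\be
\begin{split}
&R_{N+1}=R_N^{1/2}(a_++c\eta_N)R_N^{1/2},\\
&(1-b)^2\leq a_++c\eta_N\leq(1+b)^2.
\end{split}\label{step}
\ee
We also have $R\leq4R_1R_2$. The diagonal elements $r(s)=\la s|R|s\ra$ in the $z$ basis follow from Eq.~(\ref{rec}) with $\s\to s^z\hat{\bf z}$. When two sequences of spins $y$ and $y'$ are joined,
\be
1-q^2\leq\frac{r(yy')}{r(y)r(y')}\leq1+q^2. \label{mult}
\ee

By subadditivity the two limits
\be
\lambda_0=\lim_{N\to\infty}\frac{\la\ln R\ra}{N},\qquad
\lambda_\infty=\lim_{N\to\infty}\frac{\la\ln r\ra}{N}
\ee
exist, and we define $\Delta=\lambda_\infty-\lambda_0$. They describe typical values. Indeed, cut the link into long blocks. The ordered eigenvalues of $R$ are bounded by those of the tensor product of the operators $4R_{\rm block}$. By the law of large numbers, only a vanishing fraction of the eigenvalues of $N^{-1}\ln R$ exceed $\lambda_0+\epsilon$, for any $\epsilon>0$. As these eigenvalues are bounded and their mean tends to $\lambda_0$, only a vanishing fraction lie below $\lambda_0-\epsilon$. The same argument applies to $r$ and $\lambda_\infty$.

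To bound the conductance from above, choose thresholds $\theta_l$. Call a link slow in the subspace $R_l\leq\theta_l$, and fast in its complement. The projectors of different links commute, so we may denote by $\Pi_\chi$ the projector on a set $\chi$ of labels for all links. Consider the classical network with conductances $w_l\theta_l$ on slow links and $w_l\|A_l\|^2$ on fast ones. Let $f_i(\chi)$ be its potentials and $G_+(\chi)$ its conductance, and take
\be
X_i=\sum_\chi f_i(\chi)\Pi_\chi. \label{trial}
\ee
Then $\nabla_lX$ is a sum of mutually orthogonal terms $[f_j(\chi')-f_i(\chi)]\Pi_{\chi'}A_l\Pi_\chi$, in which $\chi'$ differs from $\chi$ at most on $l$.

If $l$ is fast in both $\chi$ and $\chi'$, we bound $A_l$ by its norm. In the other three cases one of the two sets, say $\chi_s$, has $l$ slow. Since $A^\dagger A$ and $AA^\dagger$ have the same $R$, the mean square of $\Pi_{\chi'}A_l\Pi_\chi$ is at most $\theta_l\la\Pi_{\chi_s}\ra$. Moreover, by the maximum principle, raising the conductance of one link moves the potentials of its ends towards each other without reversing their order. So $|f_j(\chi')-f_i(\chi)|$ is at most the voltage drop on $l$ in $\chi_s$. Equation (\ref{Dir}) gives
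\be
G(0)\leq3\sum_\chi\la\Pi_\chi\ra\,G_+(\chi). \label{upper}
\ee
If the labels are defined by $r_l\leq\theta_l$ instead, then $X$ commutes with ${\cal H}$, and the same bound holds for $G(H)$ at every field.

The lower bound needs more work, because the current must cross a link without leaving its spins in an atypical state. Write a state of the $z$ basis as a word of $N+1$ letters $\pm$. The word is $(S,s_1,\dots,s_N)$ if the electron is on $i$, and $(s_1,\dots,s_N,S)$ if it is on $j$. The factor $t_k$ acts on the letters $k$ and $k+1$. Equal letters receive the weight $(1+b)^2$. Different letters are either interchanged, with weight $(1-b)^2$ (no spin flip), or left in place, with weight $4b^2$ (a flip). The successive words $y^0=x,y^1,\dots,y^N=x'$ are fixed by the end points, so $W(x',x)=|A_{x'x}|^2$ is the product of these weights.

Take $m=\lceil\ln N\rceil$ and $N\geq2m$. Call $s$ good if neither its first $m$ nor its last $m$ letters are all equal. This has probability at least $1-2^{2-m}$. We claim that any two functions $\psi_i$, $\psi_j$ of the spin state satisfy
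\be
\begin{split}
&\sum_{S,\ s\ {\rm good}}r(s)[\psi_j(S,s)-\psi_i(S,s)]^2\leq\Lambda{\cal D},\\
&{\cal D}=\sum_{x,x'}W(x',x)[\psi_j(x')-\psi_i(x)]^2,
\end{split}\label{comp}
\ee
where $\Lambda=N^2C^m$ is only a power of $N$. Here and below $C$ denotes constants independent of $N$ and of the sample size. The proof uses the comparison of paths \cite{DSC} and has three steps.

First, the total weight of the hops leaving $(S,s)$, averaged over $S$, equals $r(s)$. So does the weight of the hops arriving at $(s,S)$. Suppose that the electron letter differs from one of the $m$ letters next to it. The electron can then have either spin on the other side of these $m$ letters. By Eq.~(\ref{mult}), the total weight of leaving or arriving is at least $C^{-m}r$, even without the average over $S$.

Second, a hop back and forth can interchange neighboring letters. Let $y$ and $\tilde y$ be words on $j$ that differ by an interchange at $k,k+1$, and consider a hop $z\to y$. For $k<N$, let $S'$ and $S''$ be the electron spins just before spin $k$ and just after spin $k+1$. Replace these two link spins in $z$ by $(-S',S')$ if $S''=S'$, and by $(-S',-S')$ otherwise. The new word can hop to both $y$ and $\tilde y$, with weights at least $W(y,z)/C$. The replacement is at most four to one. For $k=N$ the word $z$ itself has this property. Hence
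\[
\sum_z\min\{W(y,z),W(\tilde y,z)\}\geq C^{-m}r(y)
\]
if the last $m+1$ letters of $y$ are not all equal. Inserting $\psi_i(z)$ between $\psi_j(y)$ and $\psi_j(\tilde y)$ and summing over such $y$, we get for each $k$
\be
\sum_y r(y)[\psi_j(y)-\psi_j(\tilde y)]^2\leq C^m{\cal D}. \label{swap}
\ee

Third, start from $x=(S,s)$ with good $s$, and keep only the hops with no flip at the last $m$ spins. By the first step, their total weight is at least $C^{-m}r(s)$. After such a hop, stay on $j$ and go through the words $y^N,y^{N-1},\dots,y^0$. Then move the first letter to the end. This restores the initial spin state in at most $2N$ interchanges. Every word on the way contains the last $m$ letters of $s$ among its last $m+1$, so Eq.~(\ref{swap}) applies. The total weight of all hops with $y^k=y$ is an arrival weight times a departure weight. It is at most
\[
4r(y_1\dots y_k)\,r(y_{k+2}\dots y_{N+1})\leq Cr(y).
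\]
In the second half of the path, $y$ and the step number determine $x$, and the weight is at most $2r(s)\leq Cr(y)$. Apply the Schwarz inequality along each path, sum with the weights $W$, and use Eq.~(\ref{swap}) at each step. The result is Eq.~(\ref{comp}).

We now return to the quantum problem at finite $H$. Let $\Gamma_i=\sum_{l\ni i}w_l\|A_l\|^2/n_i$, which bounds the escape rate from site $i$. Let $\omega_l$ be the smallest Zeeman splitting, at either end of $l$, between two basis states of the electron and the spins of $l$ with equal total $z$ component. Call the link active if $\omega_l\geq\Gamma_i,\Gamma_j$. There are fewer than $2\cdot3^{N+1}$ splittings, and each contains the $g$-factor of a link spin. Thus, for any $g$-factors of the sites,
\be
{\rm Prob}(l\ \text{inactive})\leq\frac{12\cdot3^N\max(\Gamma_i,\Gamma_j)}{\delta g\,\mu_BH}. \label{active}
\ee

For each configuration $s$ of all link spins, form the classical network with conductances $w_lr(s_l)/\Lambda_l$ on good active links and zero on the rest. Let $I_l(s)$ be its currents at unit voltage, and $G_-$ its conductance averaged over $s$. With $\psi_i(x)=\la x|\Psi_i|x\ra$, current conservation gives
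\[
G_-=\sum_l\sum_xI_l(s)[\psi_j(x)-\psi_i(x)],
\]
where sums over $x$ now carry the uniform normalized weight. By Eq.~(\ref{comp}), the term of link $l$ is a linear functional bounded in the norm ${\cal D}^{1/2}$. It can therefore be written as $\sum F_l(x',x)[\psi_j(x')-\psi_i(x)]$, with $\sum F_l^2/W\leq\Lambda_l\sum I_l^2/r$. Define the operator $J_l$ with the matrix elements $F_l(x',x)/A_{x'x}$ on allowed hops and zero otherwise. Put $E_l=\la J_l^\dagger J_l\ra/w_l$. Then $\sum_lE_l\leq G_-$, and
\be
G_-=\sum_l{\rm Re}\la J_l^\dagger\nabla_l\Psi\ra-\sum_i\la D_i\Psi_i\ra. \label{flow}
\ee
Here $D_i$ is the Hermitian off-diagonal part of the sum of $A_lJ_l^\dagger$ over the links entering $i$ and of $-J_l^\dagger A_l$ over those leaving it. The electrodes do not contribute to the last sum.

Precession absorbs this remainder. Solve $in_i[{\cal H}_i,Z_i]=D_i$ with off-diagonal $Z_i$, and set $Z=0$ on the electrodes. By Eq.~(\ref{weak}), the last sum in Eq.~(\ref{flow}) equals $\E(Z,\Psi)$. The contribution of link $l$ to $D_i$ involves only splittings of at least $\omega_l\geq\Gamma_i$. Hence
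\[
\la Z_i^2\ra\leq\bigg(\sum_{l\ni i}\frac{\|A_l\|\sqrt{w_lE_l}}{n_i\Gamma_i}\bigg)^2\leq\frac{1}{n_i\Gamma_i}\sum_{l\ni i}E_l,
\]
and $\E(Z)\leq2\sum_in_i\Gamma_i\la Z_i^2\ra\leq4G_-$. The Schwarz inequality in Eq.~(\ref{flow}) now gives $G_-\leq3\sqrt{G_-G(H)}$, that is,
\be
G(H)\geq G_-/9. \label{lower}
\ee
The bounds (\ref{upper}) and (\ref{lower}) hold for any connected network.

Let us apply them to a cube of side $L$ in the lattice $\mathbb Z^d$, with $N$ spins on every bond and $\tau_{i\to j}=\tau_0$. Let $\sigma=GL^{2-d}$, and let $\sigma_0$ be its value at $b=0$. The limit $L\to\infty$ is taken first, and our bounds hold for all its limit points, with probability tending to one over the $g$-factors.

In Eq.~(\ref{upper}) choose $\theta=e^{N(\lambda_0+\epsilon)}$. The fast links are independent and rare, so the sizes of their clusters have an exponential tail \cite{Grimmett}. Take a trial potential that is constant on each cluster and equals the coordinate of one of its sites divided by $L$ (a site on the electrode, if the cluster touches one). Clusters touching both electrodes are exponentially improbable in $L$. This gives $\sigma(0)\leq C\theta\sigma_0$. In the same way $\sigma(H)\leq C\sigma_0e^{N(\lambda_\infty+\epsilon)}$ at all fields.

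For the lower bound, $\Gamma_i\leq2d(1+3|b|)^{2N}/\tau_0$. By Eq.~(\ref{active}), a link is inactive with probability at most $24d/N$ once the field exceeds
\be
H_N=\frac{N\,[3(1+3|b|)^2]^N}{\delta g\,\mu_B\tau_0}. \label{HN}
\ee
Thus the links that are active, good, and have $r\geq e^{N(\lambda_\infty-\epsilon)}$ occur independently, with probability close to one. Each $L\times L$ plane then has a number of disjoint crossings proportional to $L$, and a conductance of the order of that of one link \cite{GK}. Altogether,
\be
\begin{split}
\sigma(0)&\leq\sigma_0\,e^{N\lambda_0+o(N)},\\
\sigma(H)&=\sigma_0\,e^{N\lambda_\infty+o(N)},\qquad H\geq H_N,
\end{split}\label{lattice}
\ee
which proves Eq.~(\ref{main}). For a hop of length $\ell$, with localization length $\xi$ and $\rho$ spins per unit length, $\tau_0\propto e^{2\ell/\xi}$ and $N=\rho\ell$. The field $H_N$ is then exponentially small in $\ell$ whenever $\rho\xi\ln[3(1+3|b|)^2]<2$. In particular, $\mu_BH_N\ll T$ for long hops.

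It remains to evaluate $\Delta$. To pass from $R$ to $r$, remove the transverse components of the spins one at a time. After $k-1$ steps the first $k-1$ spins supply the classical pair $(r,vr\hat{\bf z})$, with $|v|\leq q$. The spins beyond $k$ supply $(R,\U)$. The operator for the whole link is $r(B+O)$, where
\[
\begin{split}
B&=a_+R+cs_k^zU^z+v(a_-U^z+cs_k^zR),\\
O&=c(s_k^xU^x+s_k^yU^y).
\end{split}
\]
Conjugation by $s_k^z$ reverses $O$ and preserves $B$. With $Y=B^{-1/2}OB^{-1/2}$, dropping $O$ therefore raises the mean logarithm by $-\frac12\la\ln(1-Y^2)\ra\geq\frac12\la Y^2\ra$. Now $B\leq(a_++2cq+a_-q^2)R=2(1+b)R$. By rotational invariance the gain is then at least $\frac13b^2q^2\Omega_{N-k}$, where $\Omega_n=\la{\bf u}^2\ra$ for a chain of $n$ spins. Equations (\ref{rec}) and (\ref{step}) give
\[
\Omega_{n+1}\geq\frac{a_-^2\Omega_n+3c^2}{(1+b)^4},
\]
so $\liminf\Omega_n\geq3bq^2$. Summing over $k$, we get $\Delta\geq b^3q^4$, which is Eq.~(\ref{Da}).

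At weak coupling both exponents can be found. For $\lambda_\infty$, the polarization $v$ is a Markov chain, $v\to(a_-v+cs)/(a_++csv)$ with $s=\pm1$. Each step adds $\ln(a_++csv)$ to $\ln r$. Hence $\lambda_\infty=b^2(3-2\overline{v^2})+O(b^3)$, where the bar denotes a stationary average. One step changes $v$ by
\[
2bs(1-v^2)+b^2(4v^3-8v)+O(b^3).
\]
As $b\to0$, any limit of the stationary distributions on $[-1,1]$ must therefore annihilate $2(1-v^2)^2h'+(4v^3-8v)h$ for all smooth $h$. Inside the interval this is a first order equation, whose solution is $e^{-\frac12\cosh\phi}d\phi$ with $v=\tanh(\phi/2)$. There is no weight at $v=\pm1$, where the drift does not vanish. Integration by parts gives $\overline{1-v^2}=\overline{\cosh\phi}-1$, so that
\be
\lambda_\infty=b^2\left[2\frac{K_1(1/2)}{K_0(1/2)}-1\right]+o(b^2)\simeq2.58\,b^2. \label{linf}
\ee
Such Bessel ratios are well known in the continuum limit of products of random matrices \cite{CGG}.

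For $\lambda_0$, Eq.~(\ref{step}) and $\la\eta\ra=0$ give
\be
\la\ln R_{N+1}\ra-\la\ln R_N\ra=b^2(3-2\la\eta_N^2\ra)+O(b^3). \label{incr}
\ee
Since $\la(\eta+1/q)(q-\eta)\ra\geq0$, we have $\la\eta^2\ra\leq1$ and $\lambda_0\geq b^2+O(b^3)$. To obtain equality, we show that half of the eigenvalues of $\eta$ lie at its lower edge. Let $\kappa=\limsup_{b\to0}\lambda_0/b^2$, which lies between 1 and 3. Let $b\to0^+$ along a sequence that attains it, with $N\to\infty$ taken first.

Consider the eigenvalues of $\ln(A^\dagger A)/(Nb^2)$. Their mean is fixed by $\det t$ and tends to $-3$. For $b'=-b/(1-2b)$, the product $t(b)t(b')$ is the number $\zeta=1-3b^2/(1-2b)$. Therefore
\[
(A^\dagger A)^{-1}=\zeta^{-2N}A(b')^\dagger A(b')\leq4\zeta^{-2N}R(b'),
\]
and almost all the eigenvalues exceed $-6-\kappa-o(1)$. The fraction $p$ of those above $\kappa-\epsilon$ must then satisfy
\[
p(\kappa-\epsilon)-(1-p)(6+\kappa)\leq-3+o(1),
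\]
that is, $p\leq\frac12+O(\epsilon)+o(1)$. On the other hand, almost all eigenvalues of $\ln R/(Nb^2)$ exceed $\kappa-\epsilon/2$. Intersect this spectral subspace of $R$ with the lower one of $A^\dagger A=R^{1/2}(1+q\eta)R^{1/2}$. By the minimax principle, a fraction at least $1-p-o(1)$ of the eigenvalues of $1+q\eta$ lie below $e^{-\epsilon Nb^2/2}$. Together with $\la\eta\ra=0$, this forces $\la\eta^2\ra\geq1-O(\epsilon)-o(1)$. Equation (\ref{incr}) then gives $\kappa=1$. Thus $\lambda_0=b^2+o(b^2)$, and Eq.~(\ref{Db}) follows from Eq.~(\ref{linf}).

The order $Nb^2$ of the MR exponent cannot be improved. Take $J_l=I_l(A_l^\dagger)^{-1}$ in Eq.~(\ref{flow}), with $I_l$ the currents of the uniform lattice. Then $D_i=0$, and the Schwarz inequality gives $\sigma(0)\geq\sigma_0\la t^{-2}\ra^{-N}$, where $\ln\la t^{-2}\ra\simeq9b^2$. At weak coupling the left side of Eq.~(\ref{main}) therefore lies between $1.58\,b^2N$ and $11.6\,b^2N$.

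Let us turn to variable range hopping. The sites are random in space and have a constant density of states above the band edge $\varepsilon=0$. We take $w_l\propto\exp[-2\ell_l/\xi-\max(\varepsilon_i,\varepsilon_j)/T]$ and $N_l=\lfloor\rho\ell_l\rfloor$, with $\rho\xi\ln(1+3|b|)<1$ so that the rates decay with distance. In the networks of Eqs.~(\ref{upper}) and (\ref{lower}), the spins multiply $w_l$ by $e^{\lambda\rho\ell_l+o(\ell_l)}$, except on a fraction of the links that vanishes as the hops become long. Here $\lambda=\lambda_0$ in the zero field bound, and $\lambda=\lambda_\infty$ in both bounds at saturation. These are ordinary Miller-Abrahams networks with $2/\xi$ replaced by $2/\xi-\rho\lambda$. We evaluate them by the standard percolation method \cite{SE,AHL}, which we use without further proof. It yields $\ln\sigma\simeq-(T_0/T)^{1/(d+1)}$ with $T_0\propto\xi^{-d}$. If $T_M$ is the Mott temperature at $b=0$, then
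\be
\begin{split}
T_0(H\to\infty)&=T_M(1-\rho\xi\lambda_\infty/2)^d,\\
T_0(0)&\geq T_M(1-\rho\xi\lambda_0/2)^d.
\end{split}\label{Mott}
\ee
The Mott temperature strictly decreases, and at weak coupling
\be
\ln\frac{\sigma(H\to\infty)}{\sigma(0)}\gtrsim\frac{0.79\,d}{d+1}\,b^2\rho\xi\left(\frac{T_M}{T}\right)^{1/(d+1)}.
\ee
The limit $H\to\infty$ means here that almost all relevant links are active in the sense of Eq.~(\ref{active}), with thermal polarization still neglected. The crossover to it depends on the broad distribution of $\Gamma_i$, and we have not calculated it.

Finally, let every spin depolarize at a rate $1/\tau_s$. This adds $\sum_{i,k}(n_i/\tau_s)\la(X_i-X_i^{(k)})^2\ra$ to $\E(X)$, where $X^{(k)}$ is $X$ averaged over spin $k$. Equation (\ref{lower}) still holds as $H\to\infty$ in any given sample, since $\E(Z)\to0$. For the upper bound on the lattice, use the cluster potential directly in Eq.~(\ref{trial}). A change of one label shifts this potential only on the adjacent clusters, by at most the diameter of their union divided by $L$. Consequently
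\be
\sigma(0)/\sigma_0\leq e^{N\lambda_0+o(N)}+CN\tau_0/\tau_s.
\ee
The MR remains exponentially large as long as $\tau_s$ exceeds the saturated hopping time $\tau_0e^{-N\lambda_\infty}$ by an exponential factor.

In conclusion, spin memory changes the exponent of the hopping conductivity, as conjectured in Ref.~\cite{AAS}. The resulting MR is negative, isotropic, and exponentially large in the number of spins per hop. We have found the saturated exponent exactly. The zero field exponent is only bounded, so the true effect may exceed Eq.~(\ref{main}), and $H_N$ is a sufficient field rather than the onset. Finite electron concentration, branching tunneling paths, and spins shared between links lie outside the model and remain to be studied.

\end{document}
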